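\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rA}{\mathcal{A}}
\newcommand{\rF}{\mathcal{F}}
\newcommand{\rG}{\mathcal{G}}
\newcommand{\rH}{\mathcal{H}}
\newcommand{\rI}{\mathcal{I}}
\newcommand{\rL}{\mathcal{L}}
\newcommand{\rO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\begin{document}

\title{Optimal Strong Approximation\\for Open Quantum Random Walks\\and Quantum Measurement Records}
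\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Attal, Guillotin-Plantard and Sabot proved a Central Limit Theorem for homogeneous Open Quantum Random Walks whose quantum channel has a single invariant state. Carbone, Girotti and Melchor Hernandez showed that, in general, the law of the position approaches a mixture of Gaussian laws. We prove that the whole path of the walk stays at distance $O(\log n)$ from a Brownian motion with drift, with an exponential bound of Koml\'os--Major--Tusn\'ady type. If the internal space is finite dimensional, no hypothesis on the channel is needed, and the drift and covariance are drawn at random from a finite list. The rate $\log n$ is optimal whenever the covariance is not zero. The proof rests on a Koml\'os--Major--Tusn\'ady theorem for vector-valued martingales, which we obtain by a Lindeberg replacement performed on entire paths. The result applies to the records of arbitrary repeated measurements with finitely many outcomes.

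We then obtain the same rate for infinite-dimensional internal spaces, when the channel is geometrically ergodic. We exhibit a family of walks for which this condition is necessary as well as sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

An Open Quantum Random Walk, in the sense of \cite{APSS}, describes a particle on a lattice which carries an internal state $\rho$. To each possible step $s_i$ corresponds an operator $A_i$. The particle makes this step with probability $\Tr(A_i\rho A_i^*)$, and its internal state then becomes proportional to $A_i\rho A_i^*$. The position $X_n$ is usually not a Markov chain. Its long-time behavior is governed by the quantum channel
$$
\rL(\rho)=\sum_i A_i\,\rho\,A_i^*\,.
$$
The main theorem of \cite{AGS} concerns a finite-dimensional internal space and a channel with exactly one invariant state. It says that $X_n/n\to m$ almost surely and that $(X_n-nm)/\sqrt n$ converges in law to $\mathcal N(0,C)$, with explicit $m$ and $C$. The same article treats certain block-diagonal walks, for which several Gaussian laws appear.

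\smallskip
This theorem has since been extended in several ways. Carbone and Pautrat \cite{CP} gave a spectral proof and added large deviations. Carbone, Girotti and Melchor Hernandez \cite{CGM} removed the hypothesis on $\rL$: in finite dimension, the law of $X_n/\sqrt n$ always approaches a finite mixture of Gaussian laws. This is the closest result to ours. For functionals of the internal state, finer limit theorems are known under a purification assumption \cite{BFP}, or under a Doeblin condition in a random environment \cite{HP}.

\smallskip
Our purpose is to compare the walk with a Gaussian process path by path, with the smallest possible error. We prove that every walk with a finite-dimensional internal space can be coupled with a Brownian motion $B$ so that
$$
\PP\Big[\max_{k\le n}\big|X_k-k\,m_J-C_J^{1/2}B_k\big|>c\log n+x\Big]\le c\,e^{-x/c}
$$
for all $n\ge1$ and $x\ge0$. Here $J$ takes finitely many values and is independent of $B$. The channel may be reducible or periodic, it may have a transient part, and the matrices $C_j$ may be singular. The Central Limit Theorems of \cite{AGS} and \cite{CGM} follow, together with their functional versions and the Law of the Iterated Logarithm. The order $\log n$ cannot be lowered unless $C_J=0$, in which case the error is bounded. The same estimate holds in infinite dimension for geometrically ergodic channels.

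\smallskip
For independent steps, this inequality is due to Koml\'os, Major and Tusn\'ady \cite{KMT}, and to Zaitsev \cite{Zai} in several dimensions. It was extended to geometrically ergodic Markov chains by Merlev\`ede and Rio \cite{MR}, and to vector-valued regenerative processes by Bashtova and Shashkin \cite{BS}. These extensions use regeneration times, which the chain of internal states does not have in general. Other general methods give larger errors. One obtains $n^{1/4+\e}$ from a spectral gap \cite{Gou}, and higher powers of $\log n$ for certain scalar sequences \cite{CDM}. For functions of independent variables with a moment of order $p$, the error $o(n^{1/p})$ is proved in \cite{BLW} and, for vectors, in the recent work \cite{LW}.

\smallskip
We start, as \cite{AGS} does, from the martingale given by a Poisson equation. A second Poisson equation shows that its conditional covariance over $n$ steps is $nC+O(1)$. We then prove that this information is enough for a logarithmic coupling. To our knowledge this is new even for real martingales with bounded increments and constant conditional variance. The idea is to replace the steps by Gaussian ones, from the last to the first, in such a way that each replacement moves the path by about $1/t$ at distance $t$. Backward replacement is Lindeberg's method, used for martingales in \cite{Bol} and recently, for Wasserstein distances at a fixed time, in \cite{FKS}. The coupling used for a single replacement comes from the innovation process of filtering theory, that is, from Eldan's stochastic localization \cite{Eld}. See \cite{EMZ} for its use in the Central Limit Theorem and \cite{KP} for its relation to time inversion.

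\smallskip
Here is the plan. Section \ref{S:notations} fixes the notation, and Section \ref{S:OQRW} describes the walks and their martingales. Section \ref{S:mart}, which is purely probabilistic, contains the coupling theorem. In Section \ref{S:main} we prove the main theorem, show that its rate is optimal and give examples. Section \ref{S:records} deals with measurement records and Section \ref{S:infinite} with infinite-dimensional internal spaces.

\section{General Notations}\label{S:notations}

Hilbert spaces are complex and separable. A \emph{state} is a positive operator of trace one, and $\|\cdot\|_1$ is the trace norm. On $\RR^d$ we write $x\cdot y$, $|x|$ and $x^T$ for the scalar product, the norm and the transpose. Brownian motions are standard and, unless otherwise stated, $\RR^d$-valued. The letter $c$ denotes a large constant which may change at each occurrence.

\smallskip
We say that a sequence $(R_n)$ of random vectors is \emph{of logarithmic order} if, for some $c$,
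\begin{equation}\label{E:logorder}
\PP\big[|R_n|>x\big]\le c\,n^c\,e^{-x/c}\qquad(n\ge1,\ x\ge0)\,.
\end{equation}
This property is stable under finite sums. By a union bound, it is equivalent to
$$
\PP\Big[\max_{k\le n}|R_k|>c\log n+x\Big]\le c\,e^{-x/c}\qquad(n\ge1,\ x\ge0)
$$
with another constant. By the Borel--Cantelli lemma, it implies $R_n=O(\log n)$ almost surely.

\section{Open Quantum Random Walks}\label{S:OQRW}

\subsection{General Setup}

Let $\rH$ be a Hilbert space and $\rI$ a finite or countable set. We are given bounded operators $(A_i)_{i\in\rI}$ on $\rH$ and steps $(s_i)_{i\in\rI}$ in $\RR^d$, with
$$
\sum_{i\in\rI}A_i^*A_i=I\,,\qquad |s_i|\le D\,.
$$
The associated channel is $\rL(\rho)=\sum_iA_i\rho A_i^*$, and its adjoint is $\rL^*(X)=\sum_iA_i^*XA_i$. In \cite{AGS}, the space $\rH$ is finite dimensional and the steps are the $2d$ unit vectors of $\ZZ^d$.

Let $\Omega$ be the set of sequences $(i_1,i_2,\ldots)$ in $\rI$, with its natural filtration $(\rF_n)$ and its shift $\Theta$. For a word $w=(w_1,\ldots,w_n)$ we put $A_w=A_{w_n}\cdots A_{w_1}$. Each state $\rho$ defines a probability measure $\PP_\rho$ on $\Omega$ by
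$$
\PP_\rho\big[(i_1,\ldots,i_n)=w\big]=\Tr(A_w\,\rho\,A_w^*)\,.
$$
The \emph{quantum trajectory} is the process
$$
\rho_n=\frac{A_w\,\rho\,A_w^*}{\Tr(A_w\,\rho\,A_w^*)}\ \ \mbox{with }w=(i_1,\ldots,i_n)\,,\qquad X_n=s_{i_1}+\cdots+s_{i_n}\,.
$$
It is a Markov chain, and the law of $X_n$ is the distribution at time $n$ of the Open Quantum Random Walk started at the origin \cite{APSS}. For bounded measurable $g$ on $\Omega$ we have
\begin{equation}\label{E:markov}
\EE_\rho[g\circ\Theta^n\,|\,\rF_n]=\EE_{\rho_n}[g]\,,\qquad \EE_\rho[g\circ\Theta^n]=\EE_{\rL^n(\rho)}[g]\,.
\end{equation}
The map $\rho\mapsto\PP_\rho$ is affine. Hence, for each event $E$, there is an operator $0\le\Pi(E)\le I$ such that $\PP_\rho[E]=\Tr(\rho\,\Pi(E))$. Likewise $|\EE_\rho g-\EE_{\rho'}g|\le\|g\|_\infty\|\rho-\rho'\|_1$. An event $E$ is \emph{invariant} if $\Theta^{-1}E=E$.

\subsection{Two Martingales}

Given $m\in\RR^d$, put $\eta_k=s_{i_k}-m$ and $S_n=X_n-nm$. Given also a symmetric matrix $C$, we look for a vector $\varphi(\rho)$ and a symmetric matrix $\Phi(\rho)$ which solve the Poisson equations
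\begin{equation}\label{E:poisson}
\begin{aligned}
\varphi(\rho)&=\EE_\rho\big[\eta_1+\varphi(\rho_1)\big]\,,\\
\Phi(\rho)+C&=\EE_\rho\big[\eta_1\eta_1^T+\eta_1\varphi(\rho_1)^T+\varphi(\rho_1)\eta_1^T+\Phi(\rho_1)\big]\,.
\end{aligned}
\end{equation}

\begin{lemma}\label{L:two}
Assume that \eqref{E:poisson} holds at every state visited by the trajectory, and that $|\varphi(\rho_n)|^2$ and $\|\Phi(\rho_n)\|$ are integrable. Put $\Sigma=\Phi-\varphi\varphi^T$. Then
$$
M_n=S_n+\varphi(\rho_n)-\varphi(\rho_0)\qquad\mbox{and}\qquad M_nM_n^T-nC+\Sigma(\rho_n)
$$
are martingales.
\end{lemma}

\begin{proof}
The first equation says that $\EE_\rho[M_1]=0$. Using both equations, we get
$$
\EE_\rho[M_1M_1^T]=\EE_\rho\big[(\eta_1+\varphi(\rho_1))(\eta_1+\varphi(\rho_1))^T\big]-\varphi(\rho)\varphi(\rho)^T=C+\Sigma(\rho)-\EE_\rho[\Sigma(\rho_1)]\,.
$$
The Markov property does the rest.
\end{proof}

\section{Strong Approximation of Martingales}\label{S:mart}

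\subsection{Replacing One Step}

Consider a path which makes a displacement $U$ during a time $\tau$ and is Brownian afterwards. The next lemma couples it with a Gaussian path. Since $|Y_u|^2$ is typically of order $u$, the error at time $t$ is typically of order $1/t$.

\begin{lemma}\label{L:step}
Let $(U,\tau)$ have law $\mu$ on $\RR^d\times[1,\infty)$, with
$$
\EE\big[e^{(|U|+\tau)/K}\big]\le K_1\,,\qquad\EE[U]=0\,,\qquad\Lambda:=\EE[UU^T]-\EE[\tau]\,I\ge0\,.
$$
Let $W,W'$ be independent Brownian motions, independent of $(U,\tau)$, and put $Y_t=U+W_{t-\tau}$ for $t\ge\tau$. There is a continuous centered Gaussian process $(\wt Y_t)_{t\ge0}$ with covariance $\Lambda+\min(t,t')I$, which is a measurable function of $(\mu,U,\tau,W,W')$ and has the following property. If $t\ge\max(2\tau,1/\e)$ and $|Y_u|\le\e u$ for all $u\ge t$, then
\begin{equation}\label{E:step}
|Y_t-\wt Y_t|\le\frac ct+c\,t\int_t^\infty\frac{|Y_u|^2}{u^4}\,du\,.
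\end{equation}
The constants $\e>0$ and $c$ depend only on $d,K,K_1$.
\end{lemma}

\begin{proof}
We begin by inverting time. Put $\zeta=1/(2\tau)$ and
$$
\theta_0=0\,,\qquad\theta_r=r\,Y_{1/r}\ \ (0<r\le\zeta)\,,\qquad\theta_r=\theta_\zeta+W'_{r-\zeta}\ \ (r>\zeta)\,.
$$
Given $(U,\tau)$, the process $(\theta_r)_{r\le\zeta}$ is Gaussian, with mean $rU$ and covariance $r(1-r'\tau)I$ for $r\le r'$. It is thus the first half of a Brownian bridge from $0$ to $U/\tau$, of duration $1/\tau$. Consequently
$$
\theta_r=w_r+\int_0^rh_s\,ds\,,\qquad h_s=\indic_{s<\zeta}\,\frac{U-\tau\theta_s}{1-s\tau}\,,
$$
where $w$ is a Brownian motion in the filtration generated by $(U,\tau)$ and $\theta$. We have $\EE|h_s|^2\le\EE[|U|^2+d\tau]$. Moreover, for $r<\zeta$, the conditional law of $(\theta_s)_{s\le r}$ has density $F(r,\theta_r)$ with respect to Wiener measure, where
$$
F(r,\theta)=(1-r\tau)^{-d/2}\exp\left(\frac{2\,\theta\cdot U-r|U|^2-\tau|\theta|^2}{2(1-r\tau)}\right).
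$$
Let $\rG_r=\sigma(\theta_s,\indic_{s<\zeta}\,;\,s\le r)$. By Bayes' formula, $\widehat h_r:=\EE[h_r\,|\,\rG_r]$ equals $\indic_{r<\zeta}\,g(r,\theta_r)$, with
\begin{equation}\label{E:g}
g(r,\theta)=\frac{\EE\big[\frac{U-\tau\theta}{1-r\tau}\,F(r,\theta)\,;\,2r\tau<1\big]}{\EE\big[F(r,\theta)\,;\,2r\tau<1\big]}\,.
\end{equation}
We take $g=0$ if the denominator vanishes. The innovation $\beta_r=\theta_r-\int_0^r\widehat h_s\,ds$ is a continuous $(\rG_r)$-martingale with bracket $rI$, hence a Brownian motion.

\smallskip
We now define $\wt Y$. Put
$$
\wt\theta_r=(I+r\Lambda)\int_0^r(I+s\Lambda)^{-1}d\beta_s\,,\qquad\wt Y_t=t\,\wt\theta_{1/t}\,.
$$
For $r\le r'$, the covariance of $\wt\theta$ is $r(I+r'\Lambda)$. Thus $\wt Y$ has the announced law, and it extends continuously to $t=0$. With $e_s=\widehat h_s-\Lambda(I+s\Lambda)^{-1}\theta_s$, we have
$$
d\big((I+r\Lambda)^{-1}\theta_r\big)=(I+r\Lambda)^{-1}(d\beta_r+e_r\,dr)\,,
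$$
so that
\begin{equation}\label{E:diff}
\theta_r-\wt\theta_r=(I+r\Lambda)\int_0^r(I+s\Lambda)^{-1}e_s\,ds\,.
\end{equation}
This formula also shows that $\wt Y$ is a measurable function of the data.

\smallskip
It remains to estimate $g$. Let $r,|\theta|\le\e\le\min(1,1/(4K))$, and put $\delta=r+|\theta|^2$ and $\Xi=1+|U|+\tau$. On $\{2r\tau<1\}$ we have $|\log F-\theta\cdot U|\le c\delta\,\Xi^2$ and $\log F\le d+2\e|U|$. On this event we therefore get
\begin{align*}
\big|F-1-\theta\cdot U\big|&\le c\delta\,\Xi^2e^{2\e|U|}\,,\\
\Big|\frac{U-\tau\theta}{1-r\tau}\,F-\big(U+UU^T\theta-\tau\theta\big)\Big|&\le c\delta\,\Xi^4e^{2\e|U|}\,.
\end{align*}
We take expectations, and use $\indic_{2r\tau\ge1}\le2r\tau$ to remove the restriction to this event. The numerator of \eqref{E:g} is then $\Lambda\theta+O(\delta)$ and the denominator is $1+O(\delta)$. If $\e$ is small enough, this gives
$$
\big|g(r,\theta)-\Lambda(I+r\Lambda)^{-1}\theta\big|\le c\,(r+|\theta|^2)\,.
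$$
Under the assumptions made on $t$, the last bound applies to $e_s$ for all $s<1/t$. By \eqref{E:diff},
$$
|Y_t-\wt Y_t|\le c\,t\int_0^{1/t}(s+|\theta_s|^2)\,ds\,.
$$
The change of variable $u=1/s$ gives \eqref{E:step}.
\end{proof}

\subsection{The Coupling Theorem}

We allow the steps of the martingale to have random durations $\tau_j$. These are needed only in Section \ref{S:infinite}.

\begin{theorem}\label{T:mart}
Let $(\rF_j)_{j\ge0}$ be a filtration. Let $(\xi_j)_{j\ge1}$, $(\tau_j)_{j\ge1}$ and $(\Sigma_j)_{j\ge0}$ be adapted sequences of vectors of $\RR^d$, of positive integers and of symmetric matrices, respectively. Assume that, almost surely and for all $j$,
\begin{gather*}
\EE\big[e^{(|\xi_j|+\tau_j)/K}\,\big|\,\rF_{j-1}\big]\le2\,,\qquad\|\Sigma_j\|\le K\,,\\
\EE[\xi_j\,|\,\rF_{j-1}]=0\,,\qquad\EE\big[\xi_j\xi_j^T-\tau_jI+\Sigma_j\,\big|\,\rF_{j-1}\big]=\Sigma_{j-1}\,.
\end{gather*}
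Put $M_k=\xi_1+\cdots+\xi_k$ and $T_k=\tau_1+\cdots+\tau_k$. Then an extension of the probability space carries a Brownian motion $B$ such that $(M_k-B_{T_k})$ is of logarithmic order. The constant in \eqref{E:logorder} depends only on $d$ and $K$.
\end{theorem}

\begin{proof}
Adding $KI$ to every $\Sigma_j$, we may assume $0\le\Sigma_j\le2KI$.

\medskip\noindent
\emph{First step: the construction with a finite horizon $N$.} Add to the space a standard Gaussian vector $\gamma$ and Brownian motions $W,W'_1,\ldots,W'_N$, all independent of each other and of the original space. We construct continuous processes $G^N,G^{N-1},\ldots,G^0$ with the following property:
\begin{quote}
$G^j$ does not involve $W'_1,\ldots,W'_j$ and, given $\rF_j$, it is centered Gaussian with covariance $\Sigma_j+\min(t,t')I$.
\end{quote}
Start with $G^N_t=\Sigma_N^{1/2}\gamma+W_t$, and suppose that $G^j$ has been constructed. Then $G^j-G^j_0$ is a Brownian motion independent of $\rF_j\vee\sigma(G_0^j)$. Put $U_j=\xi_j+G^j_0$. Given $\rF_{j-1}$, the pair $(U_j,\tau_j)$ satisfies the hypotheses of Lemma \ref{L:step}, with $K_1$ depending only on $d,K$ and with
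$$
\Lambda=\EE\big[\xi_j\xi_j^T+\Sigma_j-\tau_jI\,\big|\,\rF_{j-1}\big]=\Sigma_{j-1}\,.
$$
We apply the lemma with the conditional law of $(U_j,\tau_j)$, the Brownian motions $G^j-G^j_0$ and $W'_j$, and hence the path
$$
Y^j_t=\xi_j+G^j_{t-\tau_j}\,.
$$
We call $G^{j-1}$ the resulting process $\wt Y$. It has the required property. At the end, $B^N=G^0-G^0_0$ is a Brownian motion.

For real $s\ge T_j$, put $Z_j(s)=M_j+G^j_{s-T_j}$. With $t=s-T_{j-1}$, we have
\begin{equation}\label{E:Z}
Z_j(s)=M_{j-1}+Y^j_t\,,\qquad Z_j(s)-Z_{j-1}(s)=Y^j_t-G^{j-1}_t\,.
\end{equation}

\medskip\noindent
\emph{Second step: a good event.} Fix integers $k,p\ge1$, put $n=kp$, and assume $N\ge2n+1$. Let
$$
\Delta(u)=\max\big\{|M_j-M_k|\,;\ j\ge0,\ |j-k|\le u\big\}\,.
$$
For a constant $c_0$ chosen below, let $\rA$ be the event on which
\begin{itemize}
\item[(a)] $\tau_j\le p$ for $1\le j\le2n+1$;
\item[(b)] $|M_j-M_i|^2\le p\,(p+j-i)$ for $0\le i<j\le2n+1$;
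\item[(c)] $|G^j_t|^2\le p\,(p+t)(1+t/n)^{1/2}$ for $0\le j\le2n+1$ and all $t\ge0$;
\item[(d)] $\int_p^n\Delta(u)^2u^{-2}\,du\le c_0\,p$.
\end{itemize}
We claim that
\begin{equation}\label{E:good}
\PP[\rA^c]\le c\,n^2e^{-p/c}\,.
\end{equation}
For (a) this is Markov's inequality. For (c), apply the Gaussian maximal inequality on each interval $[q-1,q]$, $q\ge1$. For a fixed $j$, the probability of failure is at most
$$
c\sum_{q\ge0}\exp\big(-p\,(1+q/n)^{1/2}/c\big)\le c\,n\,e^{-p/(2c)}
$$
after increasing the prefactor. Next, $\EE[e^{z\cdot\xi_j}\,|\,\rF_{j-1}]\le e^{c|z|^2}$ for $|z|\le1/c$. This yields Bernstein's maximal inequality
\begin{equation}\label{E:bernstein}
\PP\Big[\max_{i\le j\le i+b}|M_j-M_i|>y\,\Big|\,\rF_i\Big]\le c\exp\Big(-\frac{y^2}{c\,(b+y)}\Big)\,,
\end{equation}
which takes care of (b).

For (d), put $b_{-1}=0$ and $b_q=2^qp$ for $0\le q\le q_1=\lceil\log_2k\rceil$. Let $\Delta_q^+$ and $\Delta_q^-$ be the diameters of the sets of values of $M$ on the blocks $[k+b_{q-1},k+b_q]$ and $[k-b_q,k-b_{q-1}]\cap[0,\infty)$. An empty block has diameter $0$. We have $\Delta(b_q)\le\sum_{q'\le q}(\Delta^+_{q'}+\Delta^-_{q'})$. Young's inequality for convolution with $(2^{-q/2})_{q\ge0}$ then gives
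\begin{equation}\label{E:young}
\int_p^n\frac{\Delta(u)^2}{u^2}\,du\le\sum_{q=1}^{q_1}\frac{\Delta(b_q)^2}{b_q}\le c_0\sum_{q=0}^{q_1}\sum_\pm\frac{(\Delta_q^\pm)^2}{b_q}\,,
\end{equation}
with an absolute constant $c_0$. Put $R_q^\pm=\min\big((\Delta_q^\pm)^2/b_q,\,b_q\big)$. By \eqref{E:bernstein}, if $c$ is large, the conditional expectation of $\exp(R^\pm_q/c)$ given the past of its block is at most $2$. The blocks involve disjoint sets of increments. Conditioning successively, we get
$$
\EE\Big[\exp\Big(\frac1c\sum_{q,\pm}R_q^\pm\Big)\Big]\le4^{q_1+1}\le16k^2\,.
$$
Thus $\sum R_q^\pm<p$ outside an event of probability at most $16k^2e^{-p/c}$. Since $b_q\ge p$, each $R_q^\pm$ is then equal to $(\Delta^\pm_q)^2/b_q$, and (d) follows from \eqref{E:young}. This proves \eqref{E:good}.

\medskip\noindent
\emph{Third step: a rough estimate.} In this step and the next we work on $\rA$. By (b) and (c),
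\begin{equation}\label{E:Yrough}
|Y^i_u|^2\le8\,p\,u\,(1+u/n)^{1/2}\qquad(1\le i\le2n+1,\ u\ge p)\,.
\end{equation}
As $n\ge p$, there is a constant $\kappa\ge\max(2,1/\e)$, depending only on $\e$, such that $|Y^i_u|\le\e u$ for $u\ge\kappa p$. Hence \eqref{E:step} applies to $Y^i_t-G^{i-1}_t$ for all $t\ge\kappa p$.

For real $s\in[0,2n]$, let $\nu(s)=\max\{j\,;\,T_j\le s\}$. Then $\nu(s)\le2n$, and $s-T_{\nu(s)}<p$ by (a). Let $j\le\nu(s)$, and let $j'$ be the first index $\ge j$ such that $s-T_{j'}\le\kappa p$. We have $0\le\nu(s)-j'\le\kappa p$, so (b) and (c) give $|Z_{j'}(s)-M_{\nu(s)}|\le cp$. Summing \eqref{E:Z} from $j+1$ to $j'$, we obtain
\begin{equation}\label{E:tele}
|Z_j(s)-M_{\nu(s)}|\le cp+c\sum_{i=j+1}^{j'}\left(\frac1{t_i}+t_i\int_{t_i}^\infty\frac{|Y^i_u|^2}{u^4}\,du\right),\qquad t_i=s-T_{i-1}\,.
\end{equation}
The $t_i$ lie in $(\kappa p,\,s-T_j]$ and are at distance at least $1$ from each other. Since $t_i\le2n$, \eqref{E:Yrough} bounds the $i$-th term by $cp/t_i$. Therefore
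\begin{equation}\label{E:rough}
|Z_j(s)-M_{\nu(s)}|\le c\,p\,\log\Big(2+\frac{s-T_j}p\Big)\qquad(T_j\le s\le2n)\,.
\end{equation}
This alone would give an error of order $\log^2k$.

\medskip\noindent
\emph{Fourth step: the sharp estimate.} We use \eqref{E:tele} again, now with $j=0$ and $s=T_k\le n$, and we improve the bound on $Y^i$. Let $1\le i\le j'$ and $t_i\le u\le n$. The time $s'=T_{i-1}+u$ belongs to $[T_k,2n]$, and
$$
Y^i_u=\big(Z_i(s')-M_{\nu(s')}\big)+\big(M_{\nu(s')}-M_{i-1}\big)\,.
$$
Here $i\le k\le\nu(s')$ and $\nu(s')-(i-1)\le u$. By \eqref{E:rough},
$$
|Y^i_u|\le c\,p\log(2+u/p)+2\Delta(u)\,.
$$
For $u>n$ we keep \eqref{E:Yrough}. The $t_i$ are now distinct integers in $(p,n]$, so that
$$
\sum_i\frac1{t_i}\le1+\log n\,,\qquad\sum_{i\,:\,t_i\le u}t_i\le\min(u,n)^2\,.
$$
Exchanging the sum and the integral in \eqref{E:tele} gives
\begin{align*}
|G^0_{T_k}-M_k|\le cp+c\log n&+c\int_p^n\frac{p^2\log^2(2+u/p)+\Delta(u)^2}{u^2}\,du\\
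&+c\,n^2\int_n^\infty\frac{p\,(1+u/n)^{1/2}}{u^3}\,du\,.
\end{align*}
The last two terms are at most $cp$, by rescaling and by (d). Also $|G^0_0|\le p$ by (c). With \eqref{E:good}, we have proved that
\begin{equation}\label{E:final}
\PP\big[|M_k-B^N_{T_k}|>c\,(p+\log k)\big]\le c\,k^2p^2e^{-p/c}\qquad\mbox{whenever }N\ge2kp+1\,.
\end{equation}

\medskip\noindent
\emph{Fifth step: removing the horizon.} The joint laws of $((\xi_j,\tau_j)_{j\ge1},B^N)$ have marginals which do not depend on $N$. They are therefore tight, for the product topology and locally uniform convergence of paths. The event in \eqref{E:final} is open, so any weak limit point satisfies \eqref{E:final} for all $k$ and $p$. This gives \eqref{E:logorder}. Finally, we extend the original space by sampling $B$ from its conditional law given $(\xi_j,\tau_j)_{j\ge1}$ under this limit point.
\end{proof}

\section{The Strong Approximation of the Walk}\label{S:main}

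In this section $\rH$ is finite dimensional, and nothing else is assumed.

\subsection{Sectors}

Call a walk \emph{ergodic} if each invariant event has either probability $0$ for all initial states, or probability $1$ for all initial states. We first reduce to this case. The $h$-transform below is that of \cite{AGS} and \cite{CGM}, and related decompositions into sectors appear in \cite{BGP}. We give a direct proof of what we need.

\begin{lemma}\label{L:sectors}
There is a partition of $\Omega$ into $N\le\dim\rH$ invariant events $E_1,\ldots,E_N$ with the following properties. The operators $\Pi_j=\Pi(E_j)$ are nonzero, and the operators
$$
A_i^{(j)}=\Pi_j^{1/2}A_i\,\Pi_j^{-1/2}
$$
define an ergodic walk on the range of $\Pi_j$. If $\Tr(\rho\,\Pi_j)>0$, then $\PP_\rho[\,\cdot\,|E_j]$ is the law of this walk with initial state $\Pi_j^{1/2}\rho\,\Pi_j^{1/2}/\Tr(\rho\,\Pi_j)$. If $\rL$ has a unique invariant state, then $N=1$.
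\end{lemma}

\begin{proof}
Let $E$ be invariant. By \eqref{E:markov}, we have $\rL^*(\Pi(E))=\Pi(E)$ and
$$
\Tr(\rho_n\Pi(E))=\PP_\rho[E\,|\,\rF_n]\longrightarrow\indic_E\qquad\mbox{a.s.}
$$
So $\Pi(E)$ is either zero or of norm $1$. Taking traces, we see that a partition into invariant events with nonzero operators has at most $\dim\rH$ elements. Choose one with as many elements as possible. Then, for every invariant $E$, one of $\Pi(E\cap E_j)$ and $\Pi(E_j\setminus E)$ vanishes.

Since $\sum_iA_i^*\Pi_jA_i=\Pi_j$, each $A_i$ preserves the kernel of $\Pi_j$. Hence $A_i^{(j)}\Pi_j^{1/2}=\Pi_j^{1/2}A_i$, and $\sum_iA_i^{(j)*}A_i^{(j)}$ is the identity on the range of $\Pi_j$. For the initial state in the statement, the new walk gives to a word $w$ the probability
$$
\Tr(A_w\rho A_w^*\Pi_j)/\Tr(\rho\,\Pi_j)\,,
$$
which is its probability under $\PP_\rho[\,\cdot\,|E_j]$. Every state on the range of $\Pi_j$ is obtained from some $\rho$, so the new walk is ergodic.

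If $\rL$ has a unique invariant state, the fixed points of $\rL^*$ are the multiples of $I$ (see \cite[Section 5.1]{AGS}). Each $\Pi_j$ is then equal to $I$, and $N=1$.
\end{proof}

Consider now an ergodic walk, and let $\rho_\infty$ be any invariant state of its channel. Let $\rO$ be the real linear span of the operators $A_w^*A_w$, the empty word included. This space is stable under the maps $X\mapsto A_i^*XA_i$, hence under $\rL^*$.

\begin{lemma}\label{L:poisson}
For every $X\in\rO$ with $\Tr(\rho_\infty X)=0$, there is a unique $L\in\rO$ such that $L-\rL^*(L)=X$ and $\Tr(\rho_\infty L)=0$.
\end{lemma}

\begin{proof}
Let $L\in\rO$ be fixed by $\rL^*$. There is a bounded function $g$ of finitely many outcomes such that $\Tr(\rho L)=\EE_\rho[g]$ for all $\rho$. The measure $\PP_{\rho_\infty}$ is stationary and ergodic. By Birkhoff's theorem, the invariant event
$$
\Big\{\frac1n\sum_{k<n}g\circ\Theta^k\to\Tr(\rho_\infty L)\Big\}
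$$
has probability $1$ under $\PP_{\rho_\infty}$, and hence under every $\PP_\rho$. As $\EE_\rho[g\circ\Theta^k]=\Tr(\rho L)$, we get $L=\Tr(\rho_\infty L)I$. The kernel of $\mathrm{Id}-\rL^*$ in $\rO$ is thus $\RR I$, and its range is a hyperplane of $\rO$. This range is contained in $\{X\,;\,\Tr(\rho_\infty X)=0\}$, so the two coincide.
\end{proof}

The parameters of an ergodic walk are defined by the formulas of \cite{AGS}. We put
\begin{equation}\label{E:m}
\boxed{\ m=\sum_i\Tr(A_i\,\rho_\infty A_i^*)\,s_i\ }
\end{equation}
and, for $l\in\RR^d$, we write $f_i=(s_i-m)\cdot l$. Lemma \ref{L:poisson} provides an operator $L_l$, linear in $l$, with
$$
L_l-\rL^*(L_l)=\sum_if_i\,A_i^*A_i\,.
$$
The symmetric matrix $C$ is given by
\begin{equation}\label{E:C}
\boxed{\ l\cdot Cl=\Tr(\rho_\infty\Gamma_l)\,,\qquad\Gamma_l=\sum_i\big(f_i^2\,A_i^*A_i+2f_i\,A_i^*L_lA_i\big)\,.\ }
\end{equation}
For a general walk, we denote by $m_j$ and $C_j$ the parameters of the ergodic walk $(A_i^{(j)})_{i\in\rI}$. We define the random variable $J$ by $J=j$ on $E_j$, so that
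$$
\PP_\rho[J=j]=\Tr(\rho\,\Pi_j)\,.
$$

\subsection{The Main Theorem}

\begin{theorem}\label{T:main}
Consider any Open Quantum Random Walk with a finite-dimensional internal space. The matrices $C_j$ are positive semidefinite, and there is a constant $c$ with the following property. For every initial state $\rho$, an extension of $(\Omega,\PP_\rho)$ carries a Brownian motion $B$, independent of $J$, such that
\begin{equation}\label{E:main}
\boxed{\ \PP\Big[\max_{k\le n}\big|X_k-k\,m_J-C_J^{1/2}B_k\big|>c\log n+x\Big]\le c\,e^{-x/c}\ }
\end{equation}
for all $n\ge1$ and $x\ge0$. In particular,
$$
X_n=n\,m_J+C_J^{1/2}B_n+O(\log n)\qquad\mbox{a.s.}
$$
Almost surely, $l\cdot(X_n-n\,m_J)$ is bounded for every $l$ in the kernel of $C_J$. If $\rL$ has a unique invariant state, then $J$ is constant, and the drift and covariance are those of \cite{AGS}.
\end{theorem}

\begin{proof}
Assume first that the walk is ergodic. All constants below are independent of $\rho$.

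Our first step is to solve \eqref{E:poisson}. The operator $\Gamma_l$ belongs to $\rO$. Lemma \ref{L:poisson} therefore gives an operator $Q_l$, quadratic in $l$, such that
$$
Q_l-\rL^*(Q_l)=\Gamma_l-(l\cdot Cl)\,I\,.
$$
Define bounded functions $\varphi$ and $\Phi$ by $l\cdot\varphi(\rho)=\Tr(\rho L_l)$ and $l\cdot\Phi(\rho)l=\Tr(\rho Q_l)$. For every operator $X$ and every bounded family $(a_i)$, we have
$$
\EE_\rho\big[a_{i_1}\Tr(\rho_1X)\big]=\sum_ia_i\Tr(\rho\,A_i^*XA_i)\,.
$$
Hence the equations defining $L_l$ and $Q_l$ are exactly \eqref{E:poisson}. The martingale $M_n$ of Lemma \ref{L:two} has bounded increments and is at bounded distance from $S_n$, and $\Sigma$ is bounded. In particular
\begin{equation}\label{E:var}
\big\|\EE_\rho[M_nM_n^T]-nC\big\|\le c\,,
\end{equation}
which shows that $C\ge0$.

The second step deals with the range of $C$. Let $P$ be the orthogonal projector onto it, and let $R=C^{-1/2}P$. Theorem \ref{T:mart} applies, in this range, to
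$$
\xi_j=R\,(M_j-M_{j-1})\,,\qquad\tau_j=1\,,\qquad\Sigma_j=R\,\Sigma(\rho_j)R^T\,.
$$
We complete the resulting Brownian motion by an independent one in the kernel of $C$. This gives $B$ such that $PS_n-C^{1/2}B_n$ is of logarithmic order.

The third step deals with a unit vector $l$ in the kernel of $C$. By \eqref{E:var} and Doob's inequality, there is $y$ such that $\PP_\rho[\sup_n|l\cdot M_n|>y]\le1/2$ for all $\rho$. The increments of $M$ are bounded by $c$, so the strong Markov property gives
$$
\PP_\rho\Big[\sup_n|l\cdot M_n|>q\,(y+c)\Big]\le2^{-q}\qquad(q=1,2,\ldots)\,.
$$
Thus $\sup_n|(I-P)S_n|$ has an exponential tail. The theorem follows for ergodic walks.

In the last step we consider a general walk. By Lemma \ref{L:sectors}, the above applies to each measure $\PP_\rho[\,\cdot\,|E_j]$ with $\PP_\rho[E_j]>0$. On $E_j$, we sample $B$ from its conditional law given the outcomes in the corresponding coupling. Then $B$ is a Brownian motion conditionally on each value of $J$, so it is independent of $J$. Averaging over $j$ gives \eqref{E:main}. The last assertion follows from Lemma \ref{L:sectors} and from \eqref{E:m}, \eqref{E:C}.
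\end{proof}

The usual limit theorems can be read off from those for $B$. We have $X_n/n\to m_J$ almost surely, and
$$
\limsup_{n\to\infty}\frac{l\cdot(X_n-n\,m_J)}{\sqrt{2n\log\log n}}=\sqrt{l\cdot C_Jl}\qquad\mbox{a.s.}
$$
Taking $x=c\log n$ in \eqref{E:main} also gives a functional Central Limit Theorem with a rate. Consider the polygonal path on $[0,1]$ with values $(X_k-k\,m_J)/\sqrt n$ at the times $k/n$. Its law is at Prokhorov distance $O(\log n/\sqrt n)$ from that of $(C_J^{1/2}B_t)_{t\le1}$, for the uniform norm.

\subsection{Optimality}

The classical argument of Erd\H os and R\'enyi \cite{ER} shows that the rate is optimal for each individual walk with nonzero covariance.

\begin{proposition}\label{P:opt}
For any Brownian motion $B$ on any extension of $(\Omega,\PP_\rho)$,
$$
\liminf_{n\to\infty}\frac1{\log n}\max_{k\le n}\big|X_k-k\,m_J-C_J^{1/2}B_k\big|\ge\frac{\|C_J\|}{16D}\qquad\mbox{a.s.}
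$$
\end{proposition}

\begin{proof}
Fix $j$ with $\sigma^2=\|C_j\|>0$, and let $l$ be a unit eigenvector for this eigenvalue. Cut $[0,n]$ into $\lfloor n/h\rfloor$ windows of length $h=\lceil\e\log n\rceil$. For large $n$, on each window, the increment of $l\cdot C_j^{1/2}B$ exceeds $\sigma\sqrt{h\log n}$ with probability at least $n^{-2/3}$. These events are independent. By the Borel--Cantelli lemma, almost surely one of them occurs for every large $n$. The increment of $l\cdot(X_k-k\,m_j)$ on that window is at most $2Dh$. On $\{J=j\}$, the lower limit is therefore at least $(\sigma\sqrt\e-2D\e)/2$. We conclude by taking $\sqrt\e=\sigma/(4D)$.
\end{proof}

\subsection{Examples}

We take $d=1$, with steps $\pm1$ and operators $A_\pm$. The walk given by
$$
A_+=\frac1{\sqrt3}\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad A_-=\frac1{\sqrt3}\begin{pmatrix}1&1\\0&1\end{pmatrix}
$$
is studied in \cite{AGS}, where it is found that $m=0$ and $C=8/9$. We now obtain
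$$
X_n=\frac{2\sqrt2}3\,B_n+O(\log n)\qquad\mbox{a.s.},
$$
and no coupling achieves $o(\log n)$.

\smallskip
For a walk with several invariant states and a transient part, take
$$
A_+=\begin{pmatrix}0&0&0\\\frac12&\frac1{\sqrt2}&0\\0&0&1\end{pmatrix},\qquad A_-=\begin{pmatrix}0&0&0\\-\frac12&\frac1{\sqrt2}&0\\\frac1{\sqrt2}&0&0\end{pmatrix}.
$$
There are two sectors, with $\Pi_1=\mathrm{diag}(\frac12,1,0)$ and $\Pi_2=\mathrm{diag}(\frac12,0,1)$. Their parameters are $(m_1,C_1)=(0,1)$ and $(m_2,C_2)=(1,0)$. Thus $X_n=B_n+O(\log n)$ with probability $\Tr(\rho\,\Pi_1)$, and $X_n=n+O(1)$ otherwise.

\section{Application to Quantum Measurement Records}\label{S:records}

Suppose that a finite-dimensional system undergoes repeated indirect measurements with outcomes in a finite set $\rI$. The record $(i_1,i_2,\ldots)$ then has law $\PP_\rho$, for suitable operators $A_i$. Section 6 of \cite{AGS} gives a Central Limit Theorem for the numbers of occurrences of the outcomes, when the invariant state is unique. We can treat all measurements, and patterns of any fixed length $q$. Let $N_n\in\RR^{\rI^q}$ be the vector which counts the occurrences of each word of length $q$ in $(i_1,\ldots,i_n)$.

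\begin{corollary}
There are a finitely-valued random variable $J$, vectors $m_j$, matrices $C_j\ge0$ and, on an extension, a Brownian motion $B$ in $\RR^{\rI^q}$ independent of $J$, such that $N_n-n\,m_J-C_J^{1/2}B_n$ is of logarithmic order.
\end{corollary}

\begin{proof}
We store the last $q-1$ outcomes in a register $\CC^{\rI^{q-1}}$. For $u\in\rI^{q-1}$ and $i\in\rI$, let $u'$ be the word $ui$ without its first letter. Consider the walk with operators $A_i\otimes\ket{u'}\bra u$, whose step is the basis vector of $\RR^{\rI^q}$ indexed by $ui$. Start it from $\rho\otimes\ket{u_0}\bra{u_0}$, for any $u_0$. The successive letters $i$ have law $\PP_\rho$, and the position differs from $N_n$ by at most $q-1$. Theorem \ref{T:main} applies.
\end{proof}

Imperfect detection is covered in the same way, by giving the same step to the outcomes which the detector does not distinguish.

\section{The Infinite-Dimensional Case}\label{S:infinite}

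\subsection{The Theorem}

We now let $\rH$ be any separable Hilbert space. Uniqueness of the invariant state no longer implies even the Central Limit Theorem, as the example below shows. We use the analogue of geometric ergodicity for Markov chains. Given a self-adjoint operator $V\ge I$, possibly unbounded, put
$$
v(\rho)=\sup_{R>0}\Tr\big(\rho\min(V,R)\big)\in[1,\infty]\,.
$$

\smallskip\noindent
(H)\ \ \emph{There are such an operator $V$, a state $\rho_\infty$ and constants $0<\lambda<1$ and $K$ such that, for all states $\rho$ with $v(\rho)<\infty$ and all $n\ge0$,}
$$
v(\rL(\rho))\le\lambda\,v(\rho)+K\,,\qquad\|\rL^n(\rho)-\rho_\infty\|_1\le K\lambda^n\,v(\rho)\,.
$$

\smallskip
Under (H) the state $\rho_\infty$ is invariant and, by lower semicontinuity, $v(\rho_\infty)\le K/(1-\lambda)$. We write $\PP_\infty$ for $\PP_{\rho_\infty}$. We define $m$ by \eqref{E:m}, and we put
$$
\boxed{\ C=\EE_\infty[\eta_1\eta_1^T]+\sum_{k\ge2}\EE_\infty[\eta_1\eta_k^T+\eta_k\eta_1^T]\,.\ }
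$$

\begin{theorem}\label{T:infinite}
Assume {\rm(H)}. The series above converges and $C\ge0$. For every initial state $\rho$ with $v(\rho)<\infty$, an extension of $(\Omega,\PP_\rho)$ carries a Brownian motion $B$ such that
$$
\PP\Big[\max_{k\le n}\big|X_k-k\,m-C^{1/2}B_k\big|>c\log n+x\Big]\le c\,e^{-x/c}\qquad(n\ge1,\ x\ge0)\,.
$$
The constant $c$ depends on the walk and on $v(\rho)$. If $C\ne0$, the rate $\log n$ is optimal in the sense of Proposition \ref{P:opt}.
\end{theorem}

\begin{proof}
\emph{First step: the Poisson equations.} By (H) and \eqref{E:markov}, we have $\EE_\rho[v(\rho_n)]=v(\rL^n(\rho))\le c\,v(\rho)$ and
\begin{equation}\label{E:mix}
\big|\EE_\rho[g\circ\Theta^n]-\EE_\infty[g]\big|\le K\lambda^n\,v(\rho)\,\|g\|_\infty\,.
\end{equation}
Thus $|\EE_\rho\eta_k|\le c\min(1,\lambda^kv(\rho))\le c\,\lambda^{k/2}v(\rho)^{1/2}$. So $\varphi_n(\rho)=\EE_\rho[S_n]$ converges to a limit $\varphi(\rho)$, and $|\varphi_n(\rho)|\le c\,v(\rho)^{1/2}$.

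For $j\le k$, put $\gamma_\rho(j,k)=\EE_\rho[\eta_j\eta_k^T]$. By \eqref{E:mix}, applied directly for the first bound and conditionally on $\rF_j$ for the second,
$$
\|\gamma_\rho(j,k)-\gamma_{\rho_\infty}(j,k)\|\le c\,\lambda^jv(\rho)\,,\qquad\|\gamma_\rho(j,k)\|\le c\,\lambda^{k-j}v(\rho)\,.
$$
The second bound, at $\rho_\infty$, shows that the series defining $C$ converges and that $\EE_\infty[S_nS_n^T]-nC$ has a limit. Hence $C\ge0$. The two bounds together give
$$
\|\gamma_\rho(j,k)-\gamma_{\rho_\infty}(j,k)\|\le c\,\lambda^{k/2}v(\rho)\,,
$$
which is summable over $j\le k$. Therefore $\Phi_n(\rho)=\EE_\rho[S_nS_n^T]-nC$ converges to a limit $\Phi(\rho)$, and $\|\Phi_n(\rho)\|\le c\,v(\rho)$.

By the Markov property at time $1$, the equations \eqref{E:poisson} hold with $\varphi_{n+1},\Phi_{n+1}$ on the left and $\varphi_n,\Phi_n$ on the right. By dominated convergence they hold for $\varphi,\Phi$. Lemma \ref{L:two} applies, with $|\varphi|^2+\|\Sigma\|\le c\,v$.

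\medskip\noindent
\emph{Second step: the range of $C$.} The functions $\varphi$ and $\Sigma$ need not be bounded, so we observe the walk only when $v$ is small. Put $v_0=\max(v(\rho),2K/(1-\lambda))$ and $\lambda'=(1+\lambda)/2$. Let $0=T_0<T_1<\cdots$ be the successive times $n$ at which $v(\rho_n)\le v_0$, and put $\tau_j=T_j-T_{j-1}$.

Starting from any state with $v\le v_0$, put $u_n=\EE[v(\rho_n)\,;\,T_1\ge n]$. As $\lambda v+K\le\lambda'v$ for $v\ge v_0$, we have $u_1\le v_0$ and $u_{n+1}\le\lambda'u_n$. Hence
$$
\PP[T_1\ge n]\le u_n\le v_0\,\lambda'^{\,n-1}\,.
$$
Up to time $T_1$, both martingales of Lemma \ref{L:two} are dominated by the integrable variable $c\,(T_1^2+\sum_{n\le T_1}v(\rho_n))$. Optional stopping is therefore legitimate. Let $P$ and $R$ be as in the proof of Theorem \ref{T:main}. By the strong Markov property, Theorem \ref{T:mart} applies in the filtration $(\rF_{T_j})$ to
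$$
\xi_j=R\,(M_{T_j}-M_{T_{j-1}})\,,\qquad\tau_j\,,\qquad\Sigma_j=R\,\Sigma(\rho_{T_j})R^T\,,
$$
since $|\xi_j|\le c\,\tau_j$ and $\|\Sigma_j\|\le c$. We get a Brownian motion $B$ such that $PS_{T_j}-C^{1/2}B_{T_j}$ is of logarithmic order in $j$.

Outside an event of probability at most $c\,n^2e^{-x/c}$, we have $\tau_j\le x$ for all $j\le n+1$, and $|B_u-B_{u'}|\le x$ for all integers $u,u'\le n$ with $|u-u'|\le x$. Comparing the time $n$ with the last $T_j\le n$, whose index satisfies $j\le n$, we conclude that $PS_n-C^{1/2}B_n$ is of logarithmic order.

\medskip\noindent
\emph{Third step: the kernel of $C$.} Let $l$ be a unit vector with $Cl=0$. Put $y_k=l\cdot\eta_k$, so that $|y_k|\le2D$. We first work under $\PP_\infty$, and extend $(y_k)$ to a stationary sequence indexed by $\ZZ$. Apply \eqref{E:mix} conditionally on $\rF_n$, and use $\EE_\infty[v(\rho_n)]=v(\rho_\infty)$. This gives
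\begin{equation}\label{E:alpha}
\big|\PP_\infty[E\cap E']-\PP_\infty[E]\,\PP_\infty[E']\big|\le c\,\lambda^r
\end{equation}
for $E\in\sigma(y_k\,;\,k\le0)$ and $E'\in\sigma(y_k\,;\,k>r)$. In particular the sequence is ergodic.

By the first step, the sums $y_1+\cdots+y_n$ are bounded in $L^2$. Let $g_0$ be a weak limit point of their Ces\`aro means, and put $g_k=g_0\circ\Theta^k$. Then $g_0$ is centered, it is a function of $(y_k)_{k>0}$, and $y_k=g_{k-1}-g_k$. By the ergodic theorem,
$$
g_0=\lim_{n\to\infty}\frac1n\sum_{k=1}^n(g_0-g_{-k})\,,
$$
so $g_0$ is also a function of $(y_k)_{k\le0}$.

Choose $x_0$ with $\PP_\infty[|g_0|>x_0]\le1/2$, and let $E_r=\{|g_0|>x_0+2Dr\}$. On $E_r$ we have $|g_r|>x_0$. The event $E_r$ depends on the past of $0$, while $g_r$ depends on the future of $r$. So \eqref{E:alpha} gives
$$
\PP_\infty[E_r]\le\tfrac12\,\PP_\infty[E_r]+c\,\lambda^r\,.
$$
Thus $g_0$ has an exponential tail. As $l\cdot S_n=g_0-g_n$, we get $\PP_\infty[|l\cdot S_n|>x]\le c\,e^{-x/c}$ for all $n$.

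For the initial state $\rho$, take $r=\lfloor x/(4D)\rfloor$. The first $r$ steps contribute at most $x/2$. The event $\{|l\cdot S_n|>x\}$ is therefore empty if $n\le r$. For $n>r$, \eqref{E:mix} gives
$$
\PP_\rho\big[|l\cdot S_n|>x\big]\le\PP_\infty\big[|l\cdot S_{n-r}|>x/2\big]+K\lambda^rv(\rho)\le c\,e^{-x/c}\,.
$$
Hence $(I-P)S_n$ is of logarithmic order, which proves the inequality. The proof of Proposition \ref{P:opt} applies without change.
\end{proof}

\subsection{Example}

We do not claim that (H) is necessary in general. It is necessary within the following family of nearest-neighbor walks on $\ZZ$.

Let $(p_n)_{n\ge1}$ be a probability distribution with finite mean and with all $p_n>0$. On $\rH=\ell^2(\ZZ\setminus\{0\})$, put
$$
\psi_\pm=\sum_{n\ge1}\sqrt{p_n}\,\ket{\pm n}\,,\qquad A_\pm=\sum_{n\ge2}\ket{\pm(n-1)}\bra{\pm n}+\ket{\psi_\mp}\bra{\pm1}\,,
$$
with steps $\pm1$. The operators $A_\pm^*A_\pm$ are complementary projectors. The first $n$ steps are all equal with probability $\sum_{|x|\ge n}\bra x\rho\ket x$, which tends to $0$.

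The operators $A_\pm A_\mp$ have rank one, so after each change of direction the internal state is the pure state $A_\pm\psi_\pm$. Moreover $\|A_\pm^n\psi_\pm\|^2=\sum_{k\ge n}p_k$. After its first run, the walk thus makes alternating runs whose lengths $\ell_1,\ell_2,\ldots$ are independent with law $(p_n)$. The chain $(\rho_n)$ regenerates every two runs. By the renewal theorem, $\rL^n(\rho)=\EE_\rho[\rho_n]$ converges to a state which does not depend on $\rho$. The invariant state is therefore unique, and $X_n/n\to0$ almost surely.

If $p_n$ is proportional to $n^{-1-\alpha}$ with $1<\alpha<2$, the displacement over two runs is in the domain of attraction of a symmetric $\alpha$-stable law. Then $X_n$ is of order $n^{1/\alpha}$, and the Central Limit Theorem fails. For general $(p_n)$ we have the following equivalence.

\begin{proposition}
For these walks, the following are equivalent:
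\begin{itemize}
\item[(i)] $\sum_np_ne^{\e n}<\infty$ for some $\e>0$;
\item[(ii)] hypothesis {\rm(H)} holds;
\item[(iii)] for some initial state, some $\sigma\ge0$ and some coupling with a real Brownian motion $B$, we have $X_n=\sigma B_n+O(\log n)$ almost surely.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (i), and let $V\ket x=e^{\e|x|}\ket x$. A direct computation gives
$$
v(\rL(\rho))\le e^{-\e}v(\rho)+\sum_np_ne^{\e n}\,.
$$
The first run has length at least $n$ with probability at most $e^{-\e n}v(\rho)$. So the first regeneration time has an exponential moment bounded by $c\,v(\rho)$. The gaps between regenerations are aperiodic and have an exponential moment. By Kendall's theorem \cite[Theorem 15.1.1]{MT}, the renewal sequence of such gaps converges geometrically. Decomposing according to the first and last regenerations, we see that the law of $\rho_n$ is within $c\,\lambda^nv(\rho)$ of its limit in total variation, for some $\lambda<1$. This gives (ii).

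Theorem \ref{T:infinite} shows that (ii) implies (iii).

Finally, suppose that (i) fails. For every integer $a\ge1$ we have $\sum_r\PP[\ell_r>a\log r]=\infty$. Almost surely, for every $a$, we thus have $\ell_r>a\log r$ for infinitely many $r$. The $r$-th run ends at a time $O(r)$. Up to such a time, the increments of $B$ over windows of length $h=\lfloor a\log r\rfloor$ are eventually at most $2\sqrt{h\log r}$. If (iii) held, a window inside the $r$-th run would give $a\le2\sigma\sqrt a+c'$ for every $a$, with a finite random $c'$ independent of $a$. This is impossible.
\end{proof}

\end{document}
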